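\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,natbib}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\ind}[1]{\mathbb{I}(#1)}
\newcommand{\Phat}{\widehat{P}}
\newcommand{\Qhat}{\widehat{Q}}
\newcommand{\pihat}{\widehat{\pi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Vrel}{V_{\mathrm{rel}}}
\newcommand{\ess}{\mathfrak{s}}
\newcommand{\md}{\mathsf{d}}

\title{Unbiased, partially alive particle filtering without independence via the two-sided Frankenfilter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Frankenfilter of Sherlock, Golightly and Lee simulates particles until a target amount of success, $\ess$, is reached, subject to lower and upper limits on their number. Its likelihood estimator is unbiased when the simulations are conditionally independent and identically distributed, which confines it to multinomial resampling and to the Monte Carlo rate. We remove this requirement. The two-sided Frankenfilter has the same stopping criterion and explicit weights, and it is exactly unbiased for every stationary sequence of simulations. This covers every unbiased resampling scheme, randomised quasi-Monte Carlo and Markov chain moves. We prove that no estimator which reads the sequence in one direction can achieve the same whilst remaining robust to small success probabilities. With a suitable sequence, the relative variance is $o(1/\ess)$ for every model whose weights have bounded conditional second moments. For $T$ observations of a well-behaved finite-state model, the required target falls from order $T$ to order $\sqrt{T}$, and no sequence improves on this order in the worst case.
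\end{abstract}

\section{Introduction}

Let $\{X_t\}$ be a hidden Markov process on a state space $\cX$, with $X_0\sim p_0$, and let $y_1,\dots,y_T$ be observations with conditional likelihoods $f(y_t|x_t)$. A particle at time $t$ is a pair $z=(x_{t-1},x_{(t-1,t]})$, consisting of an ancestor state and a path drawn from a proposal $q(\cdot|x_{t-1})$ that dominates the true transition law, $p(\cdot|x_{t-1})$. Its weight is
\[
w_t(z)=f(y_t|x_t)\,\frac{p(x_{(t-1,t]}|x_{t-1})}{q(x_{(t-1,t]}|x_{t-1})}.
\]
A particle filter estimates the likelihood, $P(y_{1:T})$, by a product of average weights. When the estimator is non-negative and unbiased, pseudo-marginal Metropolis--Hastings (PMMH) targets the exact posterior \citep{ADH2010}.

Two ways of improving such an estimator are in common use. The first makes the particles dependent, for example through stratified resampling \citep{Kit1996}, quasi-Monte Carlo \citep{GC2015} or Markov chain moves \citep{FDJ2020}; see \cite{FJLM2026} for a general account of resampling. The second lets the simulations decide their own number, so that more effort goes to awkward observations and parameter values. This article shows how to do both at once without introducing bias.

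\textbf{Notation and simplification}. The model parameter is omitted. All spaces are standard Borel, all functions are measurable, and $0<P(y_{1:t})<\infty$ for each $t$. We write $Q(g)=\int g\,\md Q$ and let $\pi_t$ be the law of $X_t$ given $y_{1:t}$. The letter $C$ denotes an absolute constant whose value may change between appearances.

\subsection{The Frankenfilter and its reliance on independence}
\label{sec.earlier}

For binary weights, the alive particle filter simulates until it has $\ess$ successes. If this takes $M$ simulations, it estimates the success probability by $(\ess-1)/(M-1)$, and the product of these estimates is unbiased \citep{AK2011,Alive2015}. \cite{KMSL2020} give a related result for rejection control.

Building on \cite{Pathak1976}, the Frankenfilter of \cite{SGL2026} allows general weights, a general measure of success $s(z)\ge0$ and limits $m_-\le m_+$. It stops at the first $n\ge 1$ for which
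\begin{equation}
\label{eqn.crit}
n\ge m_+\qquad\text{or}\qquad\Big\{n\ge m_-\ \text{ and }\ \sum_{j=1}^n s(z^j)\ge\ess\Big\}.
\end{equation}
The last particle is discarded if $n>m_-$ and the target has been reached. Theorem 1 of that article states that the resulting likelihood estimator is unbiased. For exact observations with small transition probabilities, its Proposition 2 shows that each observation contributes about $1/\ess$ to the relative variance, which leads to the advice $\ess\approx T$.

In all of this work the simulations within a time step are independent and identically distributed (iid) given the past, and the results fail without that assumption. Let successes and failures alternate, starting from a fair coin toss, as they would under antithetic sampling. With $\ess=2$ and inactive limits, the Frankenfilter returns $1/2$ or $1/3$ with equal probability. Its mean is $5/12$, whereas the success probability is $1/2$.

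\subsection{Contribution and structure of this article}

We index the potential simulations by all of the integers and reveal them in a window that grows both to the left and to the right. This gives the following results.
\begin{itemize}
\item[(i)] The likelihood estimator is unbiased for every stationary sequence of simulations (Theorem \ref{thm.unbiased}). The criterion may be \eqref{eqn.crit}, but it need not be additive.
\item[(ii)] Growth in both directions is necessary (Theorem \ref{thm.necessary}).
\item[(iii)] Dependence can reduce the relative variance to $o(1/\ess)$, with no smoothness or mixing assumption (Theorem \ref{thm.littleo}). A bound of the usual order holds however small the success probabilities are (Theorem \ref{thm.robust}).
\item[(iv)] For well-behaved finite-state models, $\ess$ of order $\sqrt T$ is sufficient and, in the worst case, necessary (Theorem \ref{thm.sqrt}).
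\end{itemize}

Growing a window in two directions is a known device for preserving reversibility in MCMC. It appears in slice sampling \citep{Neal2003}, the no-U-turn sampler \citep{HG2014}, the apogee to apogee path sampler \citep{SUL2023} and the framework of \cite{BCM2024}. We borrow it, and our Proposition \ref{prop.one} is an instance of the mass-transport principle \citep{BLPS1999}. What is needed in addition is a window rule which stops exactly when \eqref{eqn.crit} is met and whose weights preserve the accuracy of dependent simulations.

Section \ref{sec.alg} describes the filter and gives (i) and (ii). Section \ref{sec.tune} gives (iii) and (iv), and Section \ref{sec.disc} is a discussion. The longer proofs are in the appendices.

\section{The two-sided Frankenfilter}
\label{sec.alg}

We first treat one time step (Algorithm \ref{alg.one}) and then the complete filter (Algorithm \ref{alg.full}).

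\subsection{A single time step}

A \emph{stream} with marginal $Q$ is a strictly stationary sequence $(Z^j)_{j\in\mathbb Z}$ with $Z^0\sim Q$. An iid sequence is a stream. So is a $Q$-reversible Markov chain, run in both directions from $Z^0\sim Q$.

Stationarity is less restrictive than it looks. Let $\zeta^0,\dots,\zeta^{m_+-1}$ have any joint law for which $m_+^{-1}\sum_j g(\zeta^j)$ is unbiased for $Q(g)$ for all bounded $g$. This is the usual requirement on one step of a filter with $m_+$ particles, and every unbiased resampling scheme meets it. If $J$ is an independent uniform index, then $Z^j=\zeta^{(J+j)\bmod m_+}$ is a stream with marginal $Q$. Only the particles that are actually inspected need to be propagated.

A \emph{window rule} starts from the window $\{0\}$ and repeatedly decides whether to add the next index on the left, add the next index on the right, or stop. It may use the particles seen so far and independent randomness, and it must stop almost surely. For a word $z^{1:n}$, let $\lambda_j(z^{1:n})$ be the probability that the rule, started at the $j$th letter, finishes with exactly this word. If the final window contains $z^{1:M}$, listed from left to right, we set
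\begin{equation}
\label{eqn.Qhat}
\Qhat(g)=\sum_{j=1}^M\alpha_j\, g(z^j),\qquad \alpha_j=\frac{\lambda_j(z^{1:M})}{\sum_{i=1}^M\lambda_i(z^{1:M})}.
\end{equation}

\begin{proposition}
\label{prop.one}
For every stream with marginal $Q$, every window rule and every non-negative or $Q$-integrable $g$,
\[
\EE[\Qhat(g)]=Q(g).
\]
\end{proposition}

\textbf{Proof}: It suffices to take $g\ge0$. Let $G(z^{1:n})$ be the value of \eqref{eqn.Qhat} on the word $z^{1:n}$, with $G=0$ if every $\lambda_j$ vanishes. Then $\sum_j\lambda_j(z^{1:n})\, G(z^{1:n})=\sum_j\lambda_j(z^{1:n})g(z^j)$. Summing over the possible windows and using stationarity twice,
\begin{align*}
\EE[\Qhat(g)]
&=\sum_{n\ge1}\sum_{j=1}^n\EE\big[\lambda_j(Z^{1-j:n-j})\,G(Z^{1-j:n-j})\big]
=\sum_{n\ge1}\sum_{j=1}^n\EE\big[\lambda_j(Z^{1:n})\,G(Z^{1:n})\big]\\
&=\sum_{n\ge1}\sum_{j=1}^n\EE\big[\lambda_j(Z^{1:n})\,g(Z^j)\big]
=\EE\Big[g(Z^0)\sum_{n\ge1}\sum_{j=1}^n\lambda_j(Z^{1-j:n-j})\Big].
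\end{align*}
The last double sum is the conditional probability that the rule stops, which is $1$. $\square$

\medskip
The choice of rule matters: if it always moves right, then $\alpha_1=1$ and all the other particles are wasted.

Call a set $\cA$ of finite words a \emph{monotone criterion} if it contains every word of length $m_+<\infty$, and adding a letter at either end of a member gives another member. Criterion \eqref{eqn.crit} is monotone. Any other condition becomes monotone if we ask that it hold for some contiguous part of the window. For example, we may stop when $n=m_+$ or when some contiguous part has effective sample size $(\sum w)^2/\sum w^2\ge\ess$. This needs no prior knowledge of the scale of the weights.

\begin{algorithm}[ht]
\caption{One-step two-sided Frankenfilter}\label{alg.one}
\begin{algorithmic}[1]
\Procedure{TwoSidedOne}{$(Z^j)_{j\in\mathbb Z},\cA$}\Comment{stream, monotone criterion}
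\State Draw $U\sim\mathsf{Beta}(2,2)$; set $l\gets0$, $r\gets0$; simulate $Z^0$.
\While{$Z^{l:r}\notin\cA$}
\State With probability $U$ set $l\gets l-1$; otherwise set $r\gets r+1$.
\State Simulate the particle at the new index.
\EndWhile
\State $M\gets r-l+1$; $z^{1:M}\gets Z^{l:r}$.
\State \Return $\Qhat=\sum_{j=1}^M\alpha_j\delta_{z^j}$, with $\alpha_j$ from \eqref{eqn.weights}, or $\alpha_1=1$ if $M=1$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

The weights \eqref{eqn.Qhat} for Algorithm \ref{alg.one} are explicit. Ignoring the stopping, the starting point is at position $j$ of the window of length $n$ with probability
\[
\beta_n(j)=\binom{n-1}{j-1}\EE\big[U^{j-1}(1-U)^{n-j}\big]=\frac{6j(n+1-j)}{n(n+1)(n+2)}.
\]
Given this, all orders of the moves are equally likely, so the last move was to the left with probability $(j-1)/(n-1)$. By monotonicity, the algorithm finishes at a word in $\cA$ exactly when the preceding word is not in $\cA$. Writing $e_-=\ind{z^{2:M}\notin\cA}$ and $e_+=\ind{z^{1:M-1}\notin\cA}$, we therefore have $\lambda_j=\beta_M(j)\{(j-1)e_-+(M-j)e_+\}/(M-1)$. Since $\beta_M$ is symmetric, these sum to $(e_-+e_+)/2$, and
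\begin{equation}
\label{eqn.weights}
\alpha_j=2\beta_M(j)\,\frac{(j-1)e_-+(M-j)e_+}{(M-1)(e_-+e_+)}.
\end{equation}
At most one particle receives zero weight. In the alternating example of Section \ref{sec.earlier}, the estimate is $3/5$ or $2/5$ with equal probability.

The weights \eqref{eqn.weights} taper to zero at both ends of the window. As a result, variance bounds for fixed sample sizes carry over to the random window, with no mixing assumption and no higher moments. For $g\in L^2(Q)$, let
\[
V(k)=\Var\Big[\sum_{j=1}^kg(Z^j)\Big],\qquad V^*(n)=\sup_{k\ge1}\frac{V(k)}{\max(1,k/n)}.
\]

\begin{proposition}
\label{prop.transfer}
For every stream, every monotone criterion and every integer $n\ge1$, Algorithm \ref{alg.one} satisfies
\[
\EE\big[\{\Qhat(g)-Q(g)\}^2\,\ind{M\ge n}\big]\le\frac{80\,V^*(n)}{n^2}.
\]
\end{proposition}

Proposition \ref{prop.transfer} is proved in Appendix \ref{app.props}. If $V(k)\le ck^\gamma$ for some $\gamma\in[0,1]$, then $V^*(n)\le cn^\gamma$, so the rate is that of an average of fixed length $n$.

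\textbf{On the weights}: for an iid stream and criterion \eqref{eqn.crit}, Algorithm \ref{alg.one} makes the same simulations, in law, as the Frankenfilter. Its unequal weights cost a constant factor, since $M\sum_j\alpha_j^2\le48/35+o(1)$ for large $M$. Two other window rules, both covered by Proposition \ref{prop.one}, avoid this.

First, suppose that success is binary and that there are no limits. Draw $J$ uniformly from $\{1,\dots,\ess-1\}$, move left until the window holds $J$ successes, then move right until it holds $\ess$; compare \cite{SUL2023}. Here $\lambda_j=1/(\ess-1)$ for $j<M$ and $\lambda_M=0$. Thus the classical estimate $(\ess-1)/(M-1)$ is unbiased for every stream on which this rule terminates.

Second, run Algorithm \ref{alg.one} without limits on batches of $\lceil\epsilon\ess\rceil$ consecutive particles, and take $U$ uniform, so that $\beta_n(j)=1/n$. Suppose that the stream is ergodic and that $1/\{\epsilon Q(s)\}$ is finite and not an integer. Each batch has success $\{\epsilon Q(s)+o_P(1)\}\ess$, so with probability tending to $1$ as $\ess\to\infty$ the algorithm takes $\lceil1/\{\epsilon Q(s)\}\rceil$ batches and $e_-=e_+=1$. All the weights are then equal.

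\subsection{Many observations, partial or noisy}

Algorithm \ref{alg.full} applies the one-step procedure at each observation time. Let $\cF_t$ contain everything generated up to time $t$, and write $\Phat_{1:t}=\prod_{i=1}^t\Phat_i$. The stream and the criterion at time $t$ may depend on $\cF_{t-1}$ in any way.

\begin{algorithm}[ht]
\caption{Two-sided Frankenfilter}\label{alg.full}
\begin{algorithmic}[1]
\State $\pihat_0\gets p_0$.
\For{$t$ in $1:T$}
\State Let $Q_t$ be the law of a particle with $x_{t-1}\sim\pihat_{t-1}$ and $x_{(t-1,t]}\sim q(\cdot|x_{t-1})$.
\State Obtain $\Qhat_t$ by applying Algorithm \ref{alg.one} to a stream with marginal $Q_t$.
\State $\Phat_t\gets\Qhat_t(w_t)$; if $\Phat_t=0$, \Return $\Phat=0$.
\State $\pihat_t\gets\Phat_t^{-1}\sum_j\alpha_jw_t(z^j)\,\delta_{x_t^j}$.
\EndFor
\State \Return $\Phat=\Phat_{1:T}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
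\label{thm.unbiased}
Suppose that for each $t$, conditional on $\cF_{t-1}$, the simulations form a stationary sequence with marginal $Q_t$. Then Algorithm \ref{alg.full} satisfies
\[
\EE[\Phat]=P(y_{1:T}),
\]
and, more generally, $\EE[\Phat_{1:t}\,\pihat_t(\varphi)]=P(y_{1:t})\,\pi_t(\varphi)$ for all $t$ and all $\varphi\ge0$. The same holds if Algorithm \ref{alg.one} is replaced by any window rule with the weights \eqref{eqn.Qhat}.
\end{theorem}

Here and below, a product containing $\Phat_{1:t}$ is zero once the filter has died. Theorem \ref{thm.unbiased} is proved in Appendix \ref{app.unbiased}.

\subsection{Why both sides are needed}

One might hope to keep the original algorithm, which reads $Z^1,Z^2,\dots$ in order, and change only its final formula. This cannot be done without losing control of the variance for rare events.

Fix an integer $\ess\ge1$. A \emph{forward estimator} is a real function $F$ of a binary sequence which, for some finite $m_+$, depends only on the entries up to the earlier of position $m_+$ and the $\ess$th success. It need not be a weighted average, or even non-negative. Call it \emph{valid} if $\EE[F(Z^1,Z^2,\dots)]=\PP(Z^1=1)$ for every binary stream.

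\begin{theorem}
\label{thm.necessary}
Let $\Var_p$ denote variance under iid $\mathsf{Bernoulli}(p)$ simulations. For every fixed $\ess$,
\[
\inf_F\ \frac{\Var_p[F]}{p^2}\longrightarrow\infty\qquad\text{as }p\downarrow0,
\]
where the infimum is over all $m_+$ and all valid forward estimators.
\end{theorem}

Theorem \ref{thm.necessary} is proved in Appendix \ref{app.necessary}. Algorithm \ref{alg.one} with $m_-=1$ also stops by the $\ess$th success and is unbiased for every stream. By Theorem \ref{thm.robust} below, its relative variance under iid simulations is bounded uniformly in $p$ when $\ess\ge3$ and $m_+\ge\ess/p$.

\section{Tuning}
\label{sec.tune}

Following \cite{She2024} and \cite{SGL2026}, we aim to keep
\[
\Vrel=\Var[\Phat]/P(y_{1:T})^2
\]
of order $1$. We construct a stratified stream for a general model, and then find how large $\ess$ must be.

\subsection{Rotor streams}

Regard a simulation as a sequence of fair coin tosses. Formally, a \emph{simulator} for $Q$ is a countable, acyclic directed graph with a root, in which every node is either terminal or has two outgoing edges, labelled $0$ and $1$. Tossing a coin at each node gives a random \emph{route} from the root, and the particle is a function of the route with law $Q$. We allow two cases:
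\begin{itemize}
\item the graph is a tree, possibly with infinite routes;
\item routes are almost surely finite, and the terminal node determines $w_t$ and $x_t$.
\end{itemize}
In the first case every function of the particle is \emph{admissible}; in the second, functions of the terminal node are.

Now give each non-terminal node a bit, its \emph{rotor}, initially iid and fair. To produce $Z^0,Z^1,\dots$ in turn, follow the rotors from the root, flipping each one just after using it. To produce $Z^{-1},Z^{-2},\dots$, start from the same initial rotors and flip each one just before using it. A rotor need only be drawn when its node is first visited.

This is the rotor-router walk \citep{PDDK1996,HP2010} with random initial rotors, as in the smoothing networks of \cite{HT2006}. On a tree it is a scrambled van der Corput sequence, for which variance formulae like the one below are due to \cite{Owen1997}.

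For admissible $g\in L^2(Q)$, let $\phi(v)$ be the mean of $g$ given that the route has reached $v$. For a non-terminal node $v$ with successors $v_0$ and $v_1$, let $d_v=\{\phi(v_1)-\phi(v_0)\}/2$, and let $\nu_v$ be the probability that a route visits $v$.

\begin{proposition}
\label{prop.rotor}
The rotor sequence is a stream with marginal $Q$. For admissible $g\in L^2(Q)$,
\begin{equation}
\label{eqn.rotorV}
V(k)\le\sum_vd_v^2\min(1,k\nu_v)\le k\,\Var_Q[g].
\end{equation}
For bounded, admissible $g\ge0$,
\begin{equation}
\label{eqn.rotorProd}
\EE\Big[\prod_{j=1}^kg(Z^j)\Big]\le Q(g)^k.
\end{equation}
\end{proposition}

Proposition \ref{prop.rotor} is proved in Appendix \ref{app.props}.

\subsection{Tuning for a fixed number of observations}

Every model has the following \emph{sorted tree simulator}. Identify $\cX$ with a Borel subset of $[0,1]$. Obtain the ancestor by applying the quantile function of $\pihat_{t-1}$ to a uniform $u'$, and write the path as a function of the ancestor and a second uniform, $u$. The coin tosses are the binary digits of $u'$ and $u$, taken alternately. Sorting the ancestors is the idea behind sequential quasi-Monte Carlo, for which \cite{GC2015} obtain an $o(1/N)$ variance with a fixed number $N$ of particles, under continuity assumptions.

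\begin{theorem}
\label{thm.littleo}
Suppose that $\sup_x\EE_q[w_t^2\,|\,X_{t-1}=x]<\infty$ for $t=1,\dots,T$. Run Algorithm \ref{alg.full} with the rotor streams of the sorted tree simulators, and with any monotone criteria that contain no word shorter than $n$. Then, uniformly over such criteria,
\[
\Vrel=o(1/n)\qquad\text{as }n\to\infty.
\]
In particular, if $m_+\ge\ess$, then $\Vrel=o(1/\ess)$ for criterion \eqref{eqn.crit} with $s\le1$, and for the effective sample size criterion.
\end{theorem}

Theorem \ref{thm.littleo} is proved in Appendix \ref{app.littleo}.

\subsection{Tuning as the number of observations grows}

We now use criterion \eqref{eqn.crit} with $\ess\ge3$ and make three assumptions.

\textbf{A1}: The weights are bounded and scaled so that $0\le w_t\le1$, and $s=w_t$.

\textbf{A2}: There are constants $p_t>0$ such that $Q_t(w_t)\ge p_t$ whenever the filter is alive, and $m_+p_t\ge\ess$.

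\textbf{A3}: For some $\kappa\ge1$ and each $t<T$, $P(y_{t+1:T}|x)\le\kappa P(y_{t+1:T}|x')$ for all states $x,x'$ that can carry positive weight at time $t$.

For full, exact observations and forward simulation, $\kappa=1$ and $p_t$ is the transition probability. We measure the size of a simulator by
\[
\cN(k)=\inf_G\big\{|G|+k\,\PP(\text{the route visits a non-terminal node outside }G)\big\},
\]
where $G$ ranges over finite sets of nodes. Let $\cN_t(k)$ be the supremum of this quantity at time $t$ over the possible ancestor distributions.

\begin{theorem}
\label{thm.robust}
Under A1--A3, Algorithm \ref{alg.full} with rotor streams satisfies
\[
\Vrel\le\exp\Big[\frac{C\kappa^2}{\ess^2}\sum_{t=1}^T\min\big\{\ess,\ 1+\cN_t(\ess/p_t)\big\}\Big]-1.
\]
With iid streams, the same holds with each minimum replaced by $\ess$.
\end{theorem}

Thus $\ess$ of order $T$ always suffices, however small the $p_t$ are. Much less is enough when routes merge. For example, take a chain on $d$ states with $J$ steps between observations and weights that depend only on $x_t$. Draw the ancestor and each step by inversion, reading binary digits until the outcome is settled, and let a node record the step, the current state and the digits read. Each draw has fewer than $d$ unsettled digit strings of any given length. Taking for $G$ the nodes with fewer than $\lceil\log_2k\rceil$ digits gives
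\[
\cN_t(k)\le(J+1)d^2(\lceil\log_2k\rceil+1).
\]
Each observation then contributes $O\{\log(\ess/p_t)/\ess^2\}$ to the exponent.

The logarithm can be removed by using a different stream. Suppose that at each time the particle takes at most $D$ values. The \emph{rotation stream} obtains $Z^j$ by inversion from $u+j\vartheta\bmod1$, where $u$ is uniform and $\vartheta=(\sqrt5-1)/2$. Tapered averages along such sequences go back to \cite{Has1961}.

\begin{theorem}
\label{thm.sqrt}
(a) Under A1--A3, if the particle takes at most $D$ values at each time and $p_t\ge p_*$ for all $t$, then Algorithm \ref{alg.full} with rotation streams satisfies
\[
\Vrel\le\exp\Big\{C\Big(\frac{D\kappa}{p_*}\Big)^2\frac{T}{\ess^2}\Big\}-1.
\]
(b) For every integer $\ess$ with $m_-\le\ess\le m_+$, there is an exactly observed two-state model, with $D=2$, $\kappa=1$ and $p_t\ge3/4$, for which every choice of streams gives
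\[
\Vrel\ge\Big(1+\frac1{32\ess^2}\Big)^T-1.
\]
\end{theorem}

Theorems \ref{thm.robust} and \ref{thm.sqrt} are proved in Appendix \ref{app.long}. For fixed $D$, $\kappa$ and $p_*$, we may take $\ess$ and $m_+$ of order $\sqrt T$. The total number of simulations is then of order $T^{3/2}$, compared with $T^2$ when $\ess\approx T$.

\section{Discussion}
\label{sec.disc}

The unbiasedness of a partially alive filter does not depend on independence or exchangeability. Stationarity is enough, provided that the simulations are revealed on both sides of the starting point, and a random cyclic shift makes any unbiased scheme stationary. The gain is in the order of the variance, and the hard limit on the number of simulations is kept.

The results have several limitations. Unbiasedness holds for every window rule, but the variance bounds are for Algorithm \ref{alg.one} with a monotone criterion. Theorem \ref{thm.littleo} gives no rate, and when routes rarely meet the gain may appear only for very large $\ess$. With iid simulations there is no reason to replace the original equal weights. Theorem \ref{thm.sqrt} identifies the best possible exponent for this algorithm, but for a small finite state space the likelihood can be computed exactly. Finally, our constants are not optimised and we report no simulation study, so the practical benefit within PMMH, after allowing for the cost of storing rotors, remains to be measured.

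\appendix

\section{Proof of Theorem \ref{thm.unbiased}}
\label{app.unbiased}

Define
\[
K_t\varphi(x)=\EE_q[w_t\,\varphi(X_t)\,|\,X_{t-1}=x]=\EE[f(y_t|X_t)\varphi(X_t)\,|\,X_{t-1}=x].
\]
We have $\Phat_t\,\pihat_t(\varphi)=\Qhat_t(w_t\varphi)$, with both sides zero if $\Phat_t=0$. Also $Q_t(w_t\varphi)=\pihat_{t-1}(K_t\varphi)$. Proposition \ref{prop.one}, applied conditionally on $\cF_{t-1}$, gives
\begin{equation}
\label{eqn.step}
\EE[\Phat_{1:t}\,\pihat_t(\varphi)\,|\,\cF_{t-1}]=\Phat_{1:t-1}\,\pihat_{t-1}(K_t\varphi).
\end{equation}
Iterating, $\EE[\Phat_{1:t}\,\pihat_t(\varphi)]=p_0(K_1\cdots K_t\varphi)=P(y_{1:t})\,\pi_t(\varphi)$. $\square$

\medskip
For later use, let $h_t(z)=w_t(z)P(y_{t+1:T}|x_t)$, with $h_T=w_T$, and set $L_t=\Phat_{1:t-1}\Qhat_t(h_t)$ and $L_0=P(y_{1:T})$. By \eqref{eqn.step}, $(L_t)$ is a martingale with $L_T=\Phat$ and $L_{t-1}=\Phat_{1:t-1}Q_t(h_t)$. Hence, whenever the second moments are finite,
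\begin{equation}
\label{eqn.mart}
\EE[L_t^2\,|\,\cF_{t-1}]=L_{t-1}^2+\Phat_{1:t-1}^2\,\Var[\Qhat_t(h_t)\,|\,\cF_{t-1}].
\end{equation}

\section{Proofs of Propositions \ref{prop.transfer} and \ref{prop.rotor}}
\label{app.props}

\begin{lemma}
\label{lem.weights}
Extend the weights of Algorithm \ref{alg.one} by zero outside $\{1,\dots,M\}$. Then
\[
\max_j\alpha_j\le\frac3M,\qquad\sum_j(\alpha_{j+1}-\alpha_j)^2\le\frac{20}{M^3},\qquad\sum_j|\alpha_{j+1}-2\alpha_j+\alpha_{j-1}|\le\frac{60}{M^2}.
\]
\end{lemma}

\textbf{Proof}: The case $M=1$ is immediate, so let $M\ge2$. The first bound follows from $\alpha_j\le2\beta_M(j)$ and $j(M+1-j)\le(M+1)^2/4$.

For the others, reflection and convexity allow us to take $(e_-,e_+)=(1,0)$. With $B=(M-1)M(M+1)(M+2)$, we then have $\alpha_j=12j(j-1)(M+1-j)/B$ for $0\le j\le M+1$. So
\[
\alpha_{j+1}-2\alpha_j+\alpha_{j-1}=\frac{12(2M+4-6j)}{B},\qquad1\le j\le M.
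\]
Each of these $M$ terms is at most $48(M-1)/B$ in absolute value. The only other non-zero second difference is $\alpha_M=12M(M-1)/B$, at $j=M+1$. The total is at most $60M(M-1)/B\le60/M^2$.

Finally, under the weights $\alpha_j$, the variable $j-2$ is beta-binomial with parameters $(M-2;3,2)$, so $\sum_jj\alpha_j=(3M+4)/5$. Summation by parts gives
\[
\sum_j(\alpha_{j+1}-\alpha_j)^2=\frac{12}{B}\sum_{j=1}^M\alpha_j(6j-2M-4)=\frac{48(2M+1)}{5B}\le\frac{96}{5M^3}.\qquad\square
\]

\subsection{Proof of Proposition \ref{prop.transfer}}

Define $S_k$ for $k\in\mathbb Z$ by $S_0=0$ and $S_{k+1}-S_k=g(Z^k)-Q(g)$. By stationarity, $\EE[S_k^2]=V(|k|)$ for $k\ne0$. If the final window is $\{l,\dots,r\}$, summation by parts gives
\[
\Qhat(g)-Q(g)=\sum_{j=0}^M(\alpha_j-\alpha_{j+1})S_{l+j}.
\]
The window contains $0$, so $|l+j|\le M$. By Cauchy--Schwarz and Lemma \ref{lem.weights}, on $\{M\ge n\}$,
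\[
\{\Qhat(g)-Q(g)\}^2\le\frac{20}{M^3}\sum_{|k|\le M}S_k^2\le20\sum_{k\in\mathbb Z}\frac{S_k^2}{\max(|k|,n)^3}.
\]
The right-hand side does not involve the window. Its expectation is at most
\[
40\,V^*(n)\Big(\sum_{k=1}^n\frac1{n^3}+\sum_{k>n}\frac1{nk^2}\Big)\le\frac{80\,V^*(n)}{n^2}.\qquad\square
\]

\subsection{Proof of Proposition \ref{prop.rotor}}

\textbf{Stationarity}. Let $\varepsilon$ be the initial rotors, and let $\Theta$ be the map that follows the rotors and flips those on the route. No node is visited twice on a route. Hence the route of $\varepsilon$ has the coin-tossing law and, given this route, the remaining rotors are iid and fair. Flipping all rotors off the route therefore preserves the law of $\varepsilon$. So does flipping every rotor, and $\Theta$ is the composition of these two maps. The inverse of $\Theta$ flips each rotor before following it. Thus $Z^j$ is the particle given by the route of $\Theta^j\varepsilon$, for every $j\in\mathbb Z$, and the sequence is stationary with marginal $Q$.

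\textbf{Variance}. Put $\xi_v=2\varepsilon_v-1$. Along a route, $\phi$ is a martingale which converges to $g$, so
\[
g(Z^0)-Q(g)=\sum_vd_v\xi_v\ind{v\text{ is on the route}},\qquad\Var_Q[g]=\sum_v\nu_vd_v^2.
\]
Let $n_v$ be the number of visits to $v$ by the routes of $Z^0,\dots,Z^{k-1}$. It depends only on the initial rotors at strict ancestors of $v$. Of any two distinct nodes, one, say $v$, is not an ancestor of the other, $v'$. Then $\xi_v$ is independent of $(\xi_{v'},n_v,n_{v'})$. Hence the variables $\xi_v\ind{n_v\text{ is odd}}$ are orthogonal. The case $k=1$ shows that the series above converges in $L^2$ in any order. Successive visits to $v$ contribute opposite signs, so adding $k$ such series gives
\[
\sum_{j=0}^{k-1}\{g(Z^j)-Q(g)\}=\sum_vd_v\xi_v\ind{n_v\text{ is odd}}.
\]
Thus $V(k)=\sum_vd_v^2\,\PP(n_v\text{ is odd})$, and \eqref{eqn.rotorV} follows from $\EE[n_v]=k\nu_v$.

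\textbf{Products}. First let the graph be finite. The number of routes along each edge out of $v$ is determined by $n_v$ and $\varepsilon_v$. We may therefore place all $k$ particles at the root and empty the nodes one at a time, ancestors first. Consider the product, over the particles, of $\phi$ at their current nodes. Emptying $v$ replaces the factor $\phi(v)^{n_v}$ by one whose conditional mean is
\[
\{\phi(v_0)\phi(v_1)\}^{\lfloor n_v/2\rfloor}\phi(v)^{\,n_v\bmod2}\le\phi(v)^{n_v},
\]
because $\phi(v)=\{\phi(v_0)+\phi(v_1)\}/2$. The product is a supermartingale started at $Q(g)^k$, which proves \eqref{eqn.rotorProd}.

For an infinite graph, apply this argument to routes halted on first reaching graph distance $i$ from the root. On a tree, the halted routes are initial parts of the true routes, and $\phi$ converges to $g$ along each. If routes are finite, the halted and true routes agree for all large $i$. In both cases bounded convergence completes the proof. $\square$

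\section{Proof of Theorem \ref{thm.necessary}}
\label{app.necessary}

Let $F$ be a valid forward estimator and put $A^2=\EE_p[F^2]/p^2=1+\Var_p[F]/p^2$. A periodic sequence with a uniformly random phase is stationary. So, for every periodic binary sequence, the sum of $F$ over the starting points in one period equals the number of ones in that period.

Choose positive integers $n_1,\dots,n_\ess$ with $\delta_j:=n_jp\le1/2$, and let $G_j$ be independent and uniform on $\{1,\dots,n_j\}$. One period of the sequence $\omega$ consists of three blocks:
\begin{itemize}
\item ones at $i_1=1$ and at $i_{j+1}=i_j+G_j$, $j=1,\dots,\ess$, with zeros between them;
\item $m_+$ independent $\mathsf{Bernoulli}(p)$ entries;
\item $m_+$ zeros.
\end{itemize}
Obtain $\omega'$ by changing the one at $i_{\ess+1}$ to a zero in every period. The sums of $F$ for $\omega$ and $\omega'$ differ by exactly $1$.

From a start at $i_1$ or in the third block, $F$ stops reading before it reaches an altered entry, because $\ess$ ones come first. From a start in the second block, it cannot read beyond the third. Only starts in the intervals $(i_j,i_{j+1}]$ can contribute to the difference, and from these $F$ does not read beyond the second block.

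Fix $j$. A start in $(i_j,i_{j+1}]$ sees, in $\omega$, a first one at some position $u\le n_j$, then the gaps $G_{j+1},\dots,G_\ess$, then iid entries. Let $\mu_u$ be the law of such a sequence; it does not involve $G_j$. The expected sum of $|F|$ over these starts is at most $\sum_{u=1}^{n_j}\mu_u(|F|)$.

Under iid sampling, each given gap of length at most $n_k$ has probability at least $p(1-p)^{n_k}\ge p/2$. Hence $\sum_u\mu_u$ has density at most $(2/p)\prod_{k>j}(2/\delta_k)$ with respect to the iid law. The density vanishes unless there is a one among the first $n_j$ entries, an event of probability at most $\delta_j$. By Cauchy--Schwarz, the expected sum is at most
\[
2A\sqrt{\delta_j}\prod_{k>j}(2/\delta_k).
\]
The same bound holds for $\omega'$. Indeed, for $j<\ess$ the last gap becomes a run of at most $n_\ess$ zeros, which contributes a factor of at most $2\le2/\delta_\ess$ to the density. For $j=\ess$, each start sees at most $n_\ess$ zeros followed by iid entries, so the expected sum is at most $2n_\ess\EE_p|F|\le2A\delta_\ess$. Combining the two sequences,
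\[
1\le4A\sum_{j=1}^\ess\sqrt{\delta_j}\prod_{k>j}(2/\delta_k).
\]
Given $\epsilon>0$, choose real values in $(0,1/2)$ for $\delta_\ess,\delta_{\ess-1},\dots,\delta_1$, in that order, so that the sum is less than $\epsilon$. As $p\downarrow0$, these values can be approximated arbitrarily well by multiples of $p$. So $A\ge1/(4\epsilon)$ for all sufficiently small $p$, whatever $F$ and $m_+$ are. $\square$

\section{Proof of Theorem \ref{thm.littleo}}
\label{app.littleo}

Since $M\ge n$ always, Proposition \ref{prop.transfer} and \eqref{eqn.rotorV} give
\begin{equation}
\label{eqn.crude}
\Var[\Qhat_t(g)\,|\,\cF_{t-1}]\le80\,Q_t(g^2)/n.
\end{equation}
We may regard the uniforms $(u',u)$ as part of the particle, so that $g$ can be any function of them. The hypothesis implies that $P(y_{t+1:T}|x)$ is bounded in $x$, so $Q_t(w_t^2)$ and $Q_t(h_t^2)$ are bounded by constants. By \eqref{eqn.crude}, $\EE[\Phat_{1:t}^2]$ is bounded uniformly in $n$. Summing \eqref{eqn.mart},
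\begin{equation}
\label{eqn.decomp}
\Var[\Phat]=\sum_{t=1}^T\EE\big[\Phat_{1:t-1}^2\Var[\Qhat_t(h_t)\,|\,\cF_{t-1}]\big]=O(1/n).
\end{equation}
Replacing $T$ by $t$ shows that $\Var[\Phat_{1:t}]=O(1/n)$ for every $t$.

Fix $t$ and $\epsilon>0$, and view $h_t$ as a function of the ancestor $x$ and the uniform $u$. Dyadic step functions are dense in $L^2(\pi_{t-1}\otimes\md u)$. So, for some $b$, there is a function $H$ on $[0,1]^2$, constant on dyadic squares of side $2^{-b}$, such that
\[
\rho(x):=\int_0^1\{h_t(x,u)-H(x,u)\}^2\,\md u\quad\text{satisfies}\quad\pi_{t-1}(\rho)\le\epsilon.
\]
The function $\rho$ is bounded. We treat $h_t-H$ and $H$ separately.

\textbf{The remainder}. Write $P=P(y_{1:t-1})$, with $P=1$ if $t=1$. For $a\ge0$ we have $a^2\le2Pa+4(a-P)^2$. With \eqref{eqn.crude} and Theorem \ref{thm.unbiased}, this gives
\begin{align*}
n\,\EE\big[\Phat_{1:t-1}^2\Var[\Qhat_t(h_t-H)\,|\,\cF_{t-1}]\big]
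&\le80\,\EE[\Phat_{1:t-1}^2\,\pihat_{t-1}(\rho)]\\
&\le160P^2\epsilon+320\|\rho\|_\infty\Var[\Phat_{1:t-1}].
\end{align*}
The last term tends to zero.

\textbf{The step function}. The quantile function of $\pihat_{t-1}$ is monotone. Hence, as a function of $(u',u)$, $H$ changes with $u'$ at no more than $2^b$ points. For $i\ge b$, it is therefore constant on all dyadic squares of side $2^{-i}$, except for squares of total area at most $2^{b-i}$.

The tree has fewer than $4^i$ nodes of depth less than $2i$. The sum of $\nu_vd_v^2$ over the other nodes is the mean conditional variance of $H$ given the first $2i$ tosses. So \eqref{eqn.rotorV} gives
\[
V(k)\le\|H\|_\infty^2(4^i+k2^{b-i}).
\]
Taking $2^i$ of order $n^{1/3}$ shows that $V^*(n)=O(n^{2/3})$, uniformly in $\pihat_{t-1}$. By Proposition \ref{prop.transfer}, $\Var[\Qhat_t(H)\,|\,\cF_{t-1}]=O(n^{-4/3})$, also uniformly.

Thus $n$ times the $t$th term of \eqref{eqn.decomp} has upper limit at most $320P^2\epsilon$, and $\epsilon$ is arbitrary. None of the bounds depends on the criteria. Finally, the total success (when $s\le1$) and the effective sample size of a word are both at most its length, so we may take $n=\lceil\ess\rceil$. $\square$

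\section{Proofs of Theorems \ref{thm.robust} and \ref{thm.sqrt}}
\label{app.long}

Work conditionally on $\cF_{t-1}$, with the filter alive, and put $p=Q_t(w_t)$ and $g=h_t/Q_t(h_t)$. By A1--A3,
\[
Q_t(g)=1,\qquad0\le g\le\kappa w_t/p\le\kappa/p,\qquad Q_t(g^2)\le\kappa/p.
\]
Let $v_t=\Var[\Qhat_t(g)\,|\,\cF_{t-1}]$. Equation \eqref{eqn.mart} reads $\EE[L_t^2\,|\,\cF_{t-1}]=(1+v_t)L_{t-1}^2$. So deterministic bounds $v_t\le c_t$ imply $1+\Vrel\le\prod_t(1+c_t)\le\exp(\sum_tc_t)$, and bounds $v_t\ge c_t$ imply $1+\Vrel\ge\prod_t(1+c_t)$.

\subsection{Proof of Theorem \ref{thm.robust}}

Let $n_0=\ess/(4p)$ and $n=\lceil n_0\rceil$, so that $n\le\ess/p_t\le m_+$.

\textbf{First case} ($M\ge n$). Both $d_v^2$ and the conditional variance of $g$ at any node are at most $\kappa^2/(4p^2)$. For a set $G$ of nodes, the expected sum of $d_v^2$ along a route, from its first non-terminal node outside $G$ onwards, is the conditional variance of $g$ at that node. Splitting \eqref{eqn.rotorV} according to whether $v\in G$ therefore gives $V(k)\le\kappa^2\cN_t(k)/(4p^2)$. Also $V(k)\le k\kappa/p$.

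The function $\cN_t$ is non-decreasing and $\cN_t(k)\le\cN_t(n)\max(1,k/n)$. By Proposition \ref{prop.transfer} and $np\ge\ess/4$, this case contributes at most
\[
320\min\Big\{\frac\kappa\ess,\ \frac{\kappa^2\cN_t(\ess/p_t)}{\ess^2}\Big\}
\]
to $v_t$.

\textbf{Second case} ($M<n$, so $M<n_0$). The total success $W$ in the window is at least $\ess$, because $M<m_+$. In particular $W/(Mp)\ge1$. By Lemma \ref{lem.weights}, $0\le\Qhat_t(g)\le3\kappa W/(Mp)$, and so
\[
\{\Qhat_t(g)-1\}^2\le9\kappa^2W^2/(Mp)^2.
\]
Let the window continue to grow after the algorithm stops, and for $i\ge0$ let $W_i$ be its total success at length $k_i=\lfloor2^{-i}n_0\rfloor$. If $2^{-i-1}n_0\le M<2^{-i}n_0$, then $\ess\le W\le W_i$ and $Mp\ge2^{-i-3}\ess$. This case therefore contributes at most
\[
9\kappa^2\sum_{i\ge0}4^{i+3}\,\EE\big[(W_i/\ess)^2\,\ind{W_i\ge\ess}\big].
\]
Put $e^\theta=2^{i+2}$. The position of the window of length $k_i$ is independent of the stream, so \eqref{eqn.rotorProd} and $0\le w_t\le1$ give
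\[
\EE[e^{\theta W_i}]\le\{1+p(e^\theta-1)\}^{k_i}\le e^\ess.
\]
Since $\theta\ess\ge2$, we have $(x/\ess)^2\le e^{\theta(x-\ess)}$ for $x\ge\ess$. The $i$th expectation is thus at most $(2^{-i-2}e)^\ess$. As $\ess\ge3$, the total is at most $1152\,\kappa^2(e/4)^\ess\le C\kappa^2/\ess^2$.

Adding the two cases gives $v_t\le C\kappa^2\ess^{-2}\min\{\ess,1+\cN_t(\ess/p_t)\}$. An iid stream also satisfies $V(k)\le k\kappa/p$ and \eqref{eqn.rotorProd}, which proves the last statement. $\square$

\subsection{Proof of Theorem \ref{thm.sqrt}}

\textbf{Part (a)}. We use the Erd\H{o}s--Tur\'an inequality for measures \citep{NP1973}: for a probability measure $\mu$ on $[0,1)$, an interval $I$ and an integer $H\ge1$,
\[
\big|\mu(I)-|I|\big|\le C\Big\{\frac1H+\sum_{h=1}^H\frac1h\Big|\int e^{2\pi\mathrm ihx}\mu(\md x)\Big|\Big\}.
\]
Let $\mu$ place the weights $\alpha_j$ on the $M$ consecutive points of the rotation in the window, and let $\|\cdot\|$ denote distance to the nearest integer. Summing by parts twice and using Lemma \ref{lem.weights},
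\[
\Big|\int e^{2\pi\mathrm ihx}\mu(\md x)\Big|\le\frac{60}{M^2|1-e^{2\pi\mathrm ih\vartheta}|^2}\le\frac{C}{M^2\|h\vartheta\|^2}.
\]
The golden ratio satisfies $\|h\vartheta\|\ge1/(3h)$ for all $h\ge1$. For $2^i\le h<2^{i+1}$, the points $h\vartheta\bmod1$ are therefore at distance at least $2^{-i}/6$ from each other and from $0$. The sum of $h^{-1}\|h\vartheta\|^{-2}$ over this range is at most $C2^i$, so its sum over $h\le M$ is at most $CM$.

Taking $H=M$ gives $|\mu(I)-|I||\le C/M$, for every realisation of the window. As a function of the uniform, $g$ is constant on each of at most $D$ intervals and is at most $\kappa/p_*$. Since $M\ge\ess$, we obtain $|\Qhat_t(g)-1|\le CD\kappa/(p_*\ess)$, and the square of this bounds $v_t$.

\textbf{Part (b)}. Let the chain start in state $0$ and leave it with probability $\delta=1/(4\ess)$ at each step. Let every observation be $0$, and take $q$ to be the true transition law. For any stream, a union bound shows that, with probability at least $1/2$, all $Z^j$ with $|j|<\ess$ are successes. On this event $M=\ess$ and $\Phat_t=1$, whereas the conditional mean of $\Phat_t$ is $1-\delta$. Hence $v_t\ge\delta^2/2=1/(32\ess^2)$ for every $t$. $\square$

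\end{document}
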